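\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Normal generators and finite generation\\ of iterated wreath products}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Bondarenko says that an infinitely iterated wreath product of finite transitive
$m$-generated groups is topologically finitely generated exactly when its abelianization is. We
give a short proof, based on one observation: if the normal generators of $H$ are counted
separately, then passing from $H$ to $H\wr G$ halves the number of its generators. A variant of the
argument proves the more general criterion of Detomi and Lucchini without the classification of
finite simple groups.
\end{abstract}

\section{\large Introduction}

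For permutation groups $(G,X)$ and $(H,Y)$ we write $H\wr G=H^X\rtimes G$ for their wreath product,
regarded as a permutation group on $X\times Y$. This operation is associative. A sequence
$(G_n,X_n)$, $n\geq1$, of finite permutation groups determines two profinite groups,
\[
W=\varprojlim\,(G_n\wr\ldots\wr G_2\wr G_1)\qquad\mbox{and}\qquad A=\prod_{n\geq1}G_n/G_n'.
\]
Let $d(G)$ denote the least number of generators of $G$; for profinite groups, generation is meant
topologically. This note gives a short proof of the following theorem of
I.~Bondarenko~\cite{bond}, with an explicit bound.

\begin{thm}\label{thm_main}
Suppose that the finite groups $(G_n,X_n)$ are transitive and that $d(G_n)\leq m$ for all $n$. Then
$W$ is finitely generated if and only if $A$ is, and
\[
d(A)\leq d(W)\leq 4m+2d(A).
\]
\end{thm}

Only the upper bound is at issue. We obtain it from the inequality
\begin{equation}\label{eq_half}
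d(H\wr G)\leq d(G)+w(H)+\lceil d(H)/2\rceil,
\end{equation}
where $w(H)$ is the least number of elements that generate $H$ as a normal subgroup. For the groups
$H=G_n\wr\ldots\wr G_{k+1}$ the number $w(H)$ is at most $m+d(A)$. So if we attach the factors in
the order $G_n,G_{n-1},\ldots,G_1$, then each step halves the number of generators and adds a
constant, and this number stays bounded.

Two proofs of the criterion in Theorem~\ref{thm_main} are known to us. The original one~\cite{bond}
builds a dense subgroup from directed automorphisms of a rooted tree, in the manner of
P.~Neumann~\cite{neumann}, R.~Grigorchuk~\cite{gri} and D.~Segal~\cite{segal}. It regroups the
factors to make their derived subgroups act suitably, places these subgroups in rigid stabilizers
by an inductive commutator calculation, and separates the levels using elements of coprime orders.
None of these steps is needed below. On the other hand, we do not recover the branch groups with
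maximal subgroups of infinite index which that construction also produces.

The second proof is due to E.~Detomi and A.~Lucchini~\cite{dl}, who characterized finite generation
of $W$ with no assumption on $d(G_n)$. They use the inequality
\[
d(H\wr G)\leq\max\bigl(d((H/H')\wr G),\ \lceil d(H)/|X|\rceil+2\bigr)
\]
for transitive $G$ of large degree. This inequality and A.~Lucchini's formula for solvable
$H$~\cite{lucchini} are the closest predecessors of (\ref{eq_half}). The proof in~\cite{dl} relies
on crown-based powers, on cohomology and, through estimates for the probability of generation, on
the classification of finite simple groups. At the end of Section~\ref{sec_proof} we give an
elementary proof of their criterion as well.

For special sequences more is known. Generation with positive probability was proved by
M.~Bhattacharjee~\cite{bhat} and M.~Quick~\cite{quick} for non-abelian simple factors, and by
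M.~Burger and S.~Mozes~\cite{bm} for wreath powers of a perfect group without fixed points. Exact
numbers of generators for several families were found by J.~Lu and M.~Quick~\cite{lq} and by
J.~Lu~\cite{lu}.

The ingredients of our argument are classical. Storing several generators in different coordinates
of one element goes back to B.~H.~Neumann and H.~Neumann~\cite{nn}, and is also the idea behind
directed automorphisms. Filling a coordinate subgroup with conjugates of a few of its elements is
routine for branch groups~\cite{gri,bond}, and normal generators play a similar role in the study
of direct powers~\cite{ww}. Our contribution is to combine these devices in (\ref{eq_half}) and to
iterate that inequality.

\section{\large Generators and normal generators of a wreath product}

Groups act on the right, and $d(1)=w(1)=0$. Elements of $H\wr G$ are written as $fg$ with
$f\in H^X$ and $g\in G$. For $h\in H$ and $x\in X$, let $h_x\in H^X$ have the entry $h$ at $x$ and
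trivial entries elsewhere, and put $H_x=\{h_x:h\in H\}$. Then
\begin{equation}\label{eq_conj}
g^{-1}h_x\,g=h_{xg},\qquad f^{-1}h_x\,f=\bigl(f(x)^{-1}h\,f(x)\bigr)_x .
\end{equation}
In particular, if $G$ is finite and transitive, then $H\wr G=\langle H_x,G\rangle$ for every
$x\in X$.

\begin{lem}\label{lem_main}
Let $H$ be a finite group, let $(G,X)$ be a finite transitive group with $|X|\geq2$, and put
$V=H\wr G$. Then
\begin{itemize}
\item[\rm(a)] $V/V'\simeq H/H'\times G/G'$;
\item[\rm(b)] $w(V)\leq d(G)+d(H/H')$;
\item[\rm(c)] $d(V)\leq d(G)+w(H)+\lceil d(H)/2\rceil$.
\end{itemize}
\end{lem}

\begin{proof}
Fix two different points $x,y\in X$.

(a) This is standard. The map $fg\mapsto(\prod_{z\in X}f(z)H',\,gG')$ is an epimorphism onto
$H/H'\times G/G'$. The group $V/V'$ is no larger, being generated by the images of $H_x$ and $G$.

(b) Let $N$ be the normal closure of $G$ in $V$. Both $H_x$ and $H_y$ map onto $V/N$, and they
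commute with each other. Thus $V/N$ is an abelian quotient of $H$, and has $d(H/H')$ generators.
Their preimages, together with generators of $G$, normally generate $V$.

(c) Write $H=\langle a_1,b_1,\ldots,a_l,b_l\rangle$ with $l=\lceil d(H)/2\rceil$, and let $S$ be a
set of $w(H)$ normal generators of $H$. It is enough to show that $V$ equals
\[
K=\bigl\langle\, G,\quad s_x\ \ (s\in S),\quad (a_i)_x(b_i)_y\ \ (1\leq i\leq l)\,\bigr\rangle .
\]
The element $(a_i)_x(b_i)_y$ has the entry $a_i$ at $x$. Its conjugate by an element of $G$ taking
$y$ to $x$ has the entry $b_i$ at $x$. Hence every $h\in H$ equals $f(x)$ for some $f\in K\cap H^X$.
By (\ref{eq_conj}), the group $K$ then contains $(h^{-1}sh)_x$ for all $h\in H$ and $s\in S$. These
elements generate $H_x$, so $K\geq\langle H_x,G\rangle=V$.
\end{proof}

\section{\large Proof of Theorem~\ref{thm_main} and consequences}\label{sec_proof}

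Recall that the limit of a sequence of epimorphisms of finite groups is $r$-generated if and only
if all these finite groups are: their generating $r$-tuples form an inverse system of finite sets,
whose limit is non-empty when all the sets are.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Deleting the factors of degree one changes neither $W$ nor $A$, so assume that all $|X_n|\geq2$.
(It does no harm if only finitely many factors remain.) Put $e=d(A)$, fix $n$, and define
\[
V_{n+1}=1,\qquad V_k=V_{k+1}\wr G_k=G_n\wr\ldots\wr G_k\quad(1\leq k\leq n).
\]
By Lemma~\ref{lem_main}(a) we have $V_k/V_k'\simeq\prod_{i=k}^nG_i/G_i'$. Taking $k=1$ and letting
$n$ vary, we get $e\leq d(W)$.

Now let $e$ be finite. Each $V_k/V_k'$ is a quotient of $A$, so $w(V_k)\leq m+e$ for all $k$ by
Lemma~\ref{lem_main}(b). Lemma~\ref{lem_main}(c) therefore gives
\[
d(V_k)\leq 2m+e+\lceil d(V_{k+1})/2\rceil .
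\]
Since $d(V_{n+1})=0$, downward induction shows that $d(V_k)\leq4m+2e$ for every $k$. In particular
$d(G_n\wr\ldots\wr G_1)\leq4m+2e$ for all $n$, and so $d(W)\leq4m+2e$.
\end{proof}

The dichotomy for wreath powers found in~\cite{bond} follows at once.

\begin{cor}
Let $d_n$ be the least number of generators of the $n$-fold wreath power of a finite transitive
group $H$. Then
\[
n\,d(H/H')\leq d_n\leq 4d(H)+2n\,d(H/H').
\]
Thus $d_n$ is bounded for perfect $H$ and has linear growth for all other $H$, and the group
$\ldots\wr H\wr H$ is finitely generated precisely when $H$ is perfect.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm_main} to $n$ copies of $H$ followed by trivial groups. In this case
$d(A)=d((H/H')^n)=n\,d(H/H')$.
\end{proof}

It remains to discuss the assumption $d(G_n)\leq m$; nothing above depends on what follows. In
Lemma~\ref{lem_main}(c) we used only two coordinates. By using all of them we obtain the criterion
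of Detomi and Lucchini~\cite[Theorem~1]{dl}. Their upper bound is different from the one below: it
depends better on $d(A)$, but involves a constant coming from the probabilistic estimates.

\begin{thm}\label{thm_general}
Let $(G_n,X_n)$ be any sequence of finite transitive groups. Put $N_k=|X_1|\cdots|X_{k-1}|$, with
$N_1=1$, and let $c=\sup_k\lceil d(G_k)/N_k\rceil$ and $e=d(A)$. Then $W$ is finitely generated if
and only if $c$ and $e$ are finite, and
\[
\max(c,e)\leq d(W)\leq c+2\max(e,1)+1 .
\]
\end{thm}

We need sharper forms of parts (b) and (c) of Lemma~\ref{lem_main}. The first is a special case of
a theorem of P.~Kutzko~\cite{kutzko}, and we include its proof for completeness. The second uses
the labelled graph that underlies Schreier's index formula and the Kaloujnine--Krasner embedding.

\begin{lem}\label{lem_sharp}
Let $H$ be a finite group and $(G,X)$ a finite transitive group.
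\begin{itemize}
\item[\rm(a)] $w(H)\leq\max(d(H/H'),1)$.
\item[\rm(b)] If an integer $r\geq d(G)$ satisfies $(r-1)|X|+1\geq d(H)$, then
$d(H\wr G)\leq r+w(H)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A subset normally generates $H$ if and only if no maximal normal subgroup contains it. So we
may factor out the intersection of these subgroups and assume that
$H=B\times T_1\times\ldots\times T_l$, with $B$ abelian and the $T_i$ non-abelian simple. Take
generators $b_1,\ldots,b_t$ of $B$, where $t=\max(d(B),1)$, and an element
$\tau\in T_1\times\ldots\times T_l$ with no trivial coordinate. The normal closure of
$b_1\tau,b_2,\ldots,b_t$ contains $[b_1\tau,T_i]=T_i$ for every $i$, and hence also $B$.

(b) Let $G=\langle g_1,\ldots,g_r\rangle$. Consider the connected graph on $X$ with an edge $(z,i)$
from $z$ to $zg_i$ for each $z\in X$ and $1\leq i\leq r$. Label the edges of a spanning tree by
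$1$, and label the other $(r-1)|X|+1$ edges by elements that generate $H$. Define $f_i\in H^X$ by
letting $f_i(z)$ be the label of $(z,i)$. Fix $x\in X$ and a set $S$ of $w(H)$ normal generators of
$H$, and put
\[
K=\bigl\langle\, f_1g_1,\ \ldots,\ f_rg_r,\quad s_x\ \ (s\in S)\,\bigr\rangle .
\]
Multiplication in $H\wr G$ is given by $(fg)(f'g')=f''gg'$, where $f''(z)=f(z)f'(zg)$. So a closed
path at $x$ spells a word in the $(f_ig_i)^{\pm1}$ whose value $fg\in K$ has the following
properties: $xg=x$, and $f(x)$ is the product of the labels along the path, inverted on the edges
traversed backwards. Using paths that contain just one edge outside the tree, we obtain every label
as such an $f(x)$. By (\ref{eq_conj}),
\[
(fg)^{-1}h_x\,(fg)=\bigl(f(x)^{-1}h\,f(x)\bigr)_x ,
\]
so the subgroup $\{h\in H:h_x\in K\}$ is normal in $H$. It contains $S$, whence $H_x\leq K$.
Finally, $K$ maps onto $G$, so it contains every $H_z$ and equals $H\wr G$.
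\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Deleting factors of degree one does not change $c$ either. Assume again that all $|X_n|\geq2$, and
keep the notation $V_k$. The inequality $e\leq d(W)$ is proved as before. In the group
$G_k\wr(G_{k-1}\wr\ldots\wr G_1)$, the stabilizer of a point $v\in X_1\times\ldots\times X_{k-1}$
has index $N_k$ and maps onto $G_k$ by $fg\mapsto f(v)$. Schreier's lemma gives
$d(G_k)\leq N_k\,d(W)$, so $c\leq d(W)$.

Now let $c$ and $e$ be finite, and put $t=\max(e,1)$. By Lemma~\ref{lem_sharp}(a) we have
$w(V_k)\leq t$ for all $k$. We show by downward induction, starting from $V_{n+1}=1$, that
\[
d(V_k)\leq cN_k+2t+1 .
\]
Suppose that this holds for $k+1$. The number $r=cN_k+t+1$ is at least $d(G_k)$, and
\[
(r-1)|X_k|+1\geq cN_{k+1}+2t+1\geq d(V_{k+1}).
\]
Lemma~\ref{lem_sharp}(b) gives $d(V_k)\leq r+t$, as required. For $k=1$ we get
$d(G_n\wr\ldots\wr G_1)\leq c+2t+1$ for every $n$, and the same bound follows for $W$.
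\end{proof}

\begin{thebibliography}{99}

\bibitem{bhat}
M.~Bhattacharjee, The probability of generating certain profinite groups by two elements,
\textit{Israel J. Math.} \textbf{86} (1994), 311--329.

\bibitem{bond}
I.~V.~Bondarenko, Finite generation of iterated wreath products, \textit{Arch. Math.} \textbf{95}
(2010), 301--308; arXiv:1002.0320.

\bibitem{bm}
M.~Burger and S.~Mozes, Topological finite generation of compact open subgroups of universal
groups, arXiv:1703.10101.

\bibitem{dl}
E.~Detomi and A.~Lucchini, Characterization of finitely generated infinitely iterated wreath
products, \textit{Forum Math.} \textbf{25} (2013), 867--886; arXiv:1104.4198.

\bibitem{gri}
R.~I.~Grigorchuk, Just infinite branch groups, in: \textit{New horizons in pro-$p$ groups}, Progr.
Math. \textbf{184}, Birkh\"auser, Boston, 2000, 121--179.

\bibitem{kutzko}
P.~Kutzko, On groups of finite weight, \textit{Proc. Amer. Math. Soc.} \textbf{55} (1976),
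279--280.

\bibitem{lu}
J.~Lu, Generation of iterated wreath products constructed from almost simple groups,
arXiv:2602.03830.

\bibitem{lq}
J.~Lu and M.~Quick, Generation of iterated wreath products constructed from alternating, symmetric
and cyclic groups, \textit{Internat. J. Algebra Comput.} \textbf{35} (2025), 713--731.

\bibitem{lucchini}
A.~Lucchini, Generating wreath products and their augmentation ideals, \textit{Rend. Sem. Mat.
Univ. Padova} \textbf{98} (1997), 67--87.

\bibitem{nn}
B.~H.~Neumann and H.~Neumann, Embedding theorems for groups, \textit{J. London Math. Soc.}
\textbf{34} (1959), 465--479.

\bibitem{neumann}
P.~M.~Neumann, Some questions of Edjvet and Pride about infinite groups, \textit{Illinois J. Math.}
\textbf{30} (1986), 301--316.

\bibitem{quick}
M.~Quick, Probabilistic generation of wreath products of non-abelian finite simple groups,~II,
\textit{Internat. J. Algebra Comput.} \textbf{16} (2006), 493--503.

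\bibitem{segal}
D.~Segal, The finite images of finitely generated groups, \textit{Proc. London Math. Soc.} (3)
\textbf{82} (2001), 597--613.

\bibitem{ww}
J.~Wiegold and J.~S.~Wilson, Growth sequences of finitely generated groups, \textit{Arch. Math.}
\textbf{30} (1978), 337--343.

\end{thebibliography}

\end{document}
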